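# Universal counterterms and factorial bounds for $\varphi^4_4$ on manifolds of bounded $C^{1,\alpha}$ geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopper and Müller renormalized massive $\varphi^4_4$ theory on Riemannian manifolds using position-dependent counterterms. They reduced these to the minimal form only under an unproved assumption. We prove the minimal form unconditionally, with coefficients that do not depend on the manifold. Our estimates use only a $C^{1,\alpha}$ bound on the metric, so bounded Ricci curvature and positive injectivity radius suffice. We also prove factorial large-order bounds with tree decay, and the optimal power of the cutoff in the rate of convergence. A $C^1$ bound on the metric is shown to be insufficient.

## 1. Introduction

Let $(M,g)$ be a complete Riemannian 4-manifold with heat kernel $H_t$ and scalar curvature $R$. Fix $m>0$ and put $\dot C_t=e^{-m^2t}H_t$ and $C^{\varepsilon,t}=\int_\varepsilon^t\dot C_s\,ds$. The effective interaction $V=V^{\varepsilon,t}(\varphi)$ is the formal power series in $\lambda$ that solves Polchinski's equation [Po],
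$$\partial_tV=\tfrac12\langle\delta_\varphi,\dot C_t\delta_\varphi\rangle V-\tfrac12\langle\delta_\varphi V,\dot C_t\delta_\varphi V\rangle, \tag{1}$$
modulo field-independent terms. The bare interaction is *minimal* if
$$V^{\varepsilon,\varepsilon}=\int_M\Big(\frac{\lambda+c^\varepsilon}{4!}\varphi^4+\frac{a^\varepsilon+\xi^\varepsilon R}{2}\varphi^2+\frac{b^\varepsilon}{2}|\nabla\varphi|^2\Big)dV \tag{2}$$
with constant coefficients. Here $a^\varepsilon=\sum_{r\ge1}a_r^\varepsilon\lambda^r$, likewise for $b^\varepsilon,\xi^\varepsilon,c^\varepsilon$, and $c_1^\varepsilon=0$.

Let $\mathcal L^{\varepsilon,t}_{r,n}$ be the coefficient of $\lambda^r$ in the $n$-th derivative of $V^{\varepsilon,t}$ at $\varphi=0$. It is the connected amputated Schwinger function with $\nu=r+1-n/2$ loops. It vanishes unless $n$ is even and $\nu\ge0$.

### Previous results

Kopper and Müller [KM] consider simply connected manifolds with bounds on the curvature tensor and its first two derivatives. With position-dependent counterterms they prove tree decay, and convergence at rate $\varepsilon^{1/2}$ up to logarithms. The growth of their constants with $r$ is not controlled. Their Proposition 4 obtains (2) by assuming that the relevant terms have an asymptotic expansion in the curvature.

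Renormalization for smooth metrics has also been treated by BPHZ methods [Bu], by locally covariant causal perturbation theory [BF, HW], and on compact manifolds in [Co, DZ]. These are fixed-order results. Geometry-independent counterterms are known for flat $S^1\times\mathbb R^3$ [KMR] and for the superrenormalizable $\varphi^4_3$ model [BDFT]. Factorial bounds for $\varphi^4_4$ are known in flat space [CR, Ke, Ko], as are recent estimates in spaces of distributions [Bo].

I know of no earlier factorial bound for $\varphi^4_4$ on general curved manifolds, and of no all-order estimate that depends only on a $C^{1,\alpha}$ norm of the metric.

### Results

Write $B_\rho$ for the ball of radius $\rho$ about $0\in\mathbb R^4$. Let $\mathcal M(\beta,\Lambda)$ be the class of complete connected smooth Riemannian 4-manifolds without boundary in which every point $x$ has a chart $\kappa_x:B_{1/\Lambda}\to M$ with
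$$\kappa_x(0)=x,\qquad (\kappa_x^*g)(0)=\delta,\qquad \|\kappa_x^*g-\delta\|_{C^\beta}\le\Lambda .$$
The metrics are smooth, but only this norm enters the estimates. For $\beta<2$ the curvature may be unbounded. For non-integer $\alpha>0$ set
$$\|u\|_{C^\alpha_\ell(U)}=\sum_{j\le\lfloor\alpha\rfloor}\ell^j\sup_U|\partial^ju|+\ell^\alpha[\partial^{\lfloor\alpha\rfloor}u]_{\alpha-\lfloor\alpha\rfloor;U},\qquad |\varphi|_{x,\ell}=\|\varphi\circ\kappa_x\|_{C_\ell^{\beta+1}(B_\ell)},$$
where $[\,\cdot\,]$ is the Hölder seminorm. Let $d_T$ be the length of a minimal spanning tree on points $x_1,\dots,x_n$.

**Theorem 1.** There are real numbers $a_r^\varepsilon,b_r^\varepsilon,\xi_r^\varepsilon,c_r^\varepsilon$, depending only on $r,\varepsilon,m$, with the following property.

Let $\beta\in(1,4)$ be non-integer, $\theta=\min(\beta-1,2)$ and $\Lambda\ge1$. There are $A,\mu>0$ and $\ell_0\in(0,1]$, depending only on $\beta,\Lambda,m$, such that the solution of (1), (2) on every $M\in\mathcal M(\beta,\Lambda)$ satisfies (a)–(c) below. Here $0<\varepsilon\le\ell_0^2$, $\varepsilon\le t\le\infty$, $\ell=\min(\sqrt t,\ell_0)$, and $\varphi_i\in C_c^\infty(\kappa_{x_i}B_\ell)$ with $|\varphi_i|_{x_i,\ell}\le1$.

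(a) For all $r$ and $n$,
$$|\mathcal L^{\varepsilon,t}_{r,n}(\varphi_1,\dots,\varphi_n)|\le n!\,A^r\,\ell^n\,(r+\log\ell^{-1})^\nu\,e^{-\mu d_T/\ell}.$$

(b) For $0<\varepsilon'\le\varepsilon$, with $K_r=K_r(\beta,\Lambda,m)$,
$$|(\mathcal L^{\varepsilon',t}_{r,n}-\mathcal L^{\varepsilon,t}_{r,n})(\varphi_1,\dots,\varphi_n)|\le K_r\,\ell^n\,(\varepsilon/\ell^2)^{\theta/2}(1+\log\varepsilon^{-1})^{K_r}e^{-\mu d_T/\ell}.$$

(c) With $q=r+\log\varepsilon^{-1}$,
$$\varepsilon|a_r^\varepsilon|+|c_r^\varepsilon|\le A^rq^{r-1},\qquad |b_r^\varepsilon|+|\xi_r^\varepsilon|\le A^rq^r.$$

Thus the limits $\varepsilon\to0$ exist and obey (a). Since $r^\nu\le e^r\nu!\le e^r r!$, the Borel transforms $\sum_rz^r\mathcal L^{\varepsilon,\infty}_{r,n}/r!$ converge in a disc that is independent of $\varepsilon$, $n$ and $M\in\mathcal M(\beta,\Lambda)$.

The harmonic radius theorem [An, HH] states that if $|\nabla^j\mathrm{Ric}|\le K_0$ for $0\le j\le k$ and $\mathrm{inj}\ge i_0>0$, then $M\in\mathcal M(\beta,\Lambda)$ for every $\beta<k+2$, with $\Lambda$ depending only on $\beta,k,K_0,i_0$. This gives the following.

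**Corollary.** On every complete 4-manifold with bounded Ricci curvature and positive injectivity radius, Theorem 1 holds with any rate $\varepsilon^{\theta/2}$, $\theta<1$. If $\nabla\mathrm{Ric}$ and $\nabla^2\mathrm{Ric}$ are also bounded, the rate is $\varepsilon$ up to logarithms.

The second case includes the setting of [KM]. Indeed, the bound $H_t\le Ct^{-2}e^{-d^2/Ct}$ used there excludes volume collapse, and with bounded curvature this bounds the injectivity radius from below [CGT].

**Theorem 2 (sharpness).**

(i) There are a $C^1$-bounded, uniformly elliptic family of smooth metrics on $\mathbb R^4$ with uniformly bounded scalar curvature, and functions $\psi,\varphi\in C_c^\infty$, such that
$$\sup_g\limsup_{\varepsilon\to0}|\mathcal L_{1,2}^{\varepsilon,\infty}(\psi,\varphi)|=\infty$$
for every metric-independent choice of coefficients in (2).

(ii) The power $\varepsilon^1$ in the Corollary cannot be improved, even in flat space.

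Two features of [KM] are not reproduced here. They allow position-dependent couplings, and their fixed-order tree decay for $t\le1$ is Gaussian rather than exponential.

### Method

We run the induction on all manifolds at once, together with complex metrics on $\mathbb R^4$. Cauchy's estimates in the metric then replace the assumption of [KM]. The main step, Proposition 6, extracts the covariant local terms without shrinking the domain of holomorphy. It can therefore be used at every order with the same constant.

Localization operators and test-function norms are in the spirit of [GN, BS]. Working with $\delta V/\delta\varphi$ is as in [Du].

## 2. Backgrounds and families

In Sections 2–5, $K$ denotes constants that depend only on $\beta$.

Let $\eta=1/10$. Let $\mathcal G_\ell$ be the set of smooth maps $g$ from $\mathbb R^4$ to complex symmetric matrices, with the operator norm, such that $\|g-\delta\|_{C^\beta_\ell(\mathbb R^4)}<\eta$. The usual formulas define $dV$, $\Delta$ and $R$ for such $g$.

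A *background at scale $\ell$* is a space $X$ of one of two types.

- **Type E:** $(\mathbb R^4,g)$ with $g\in\mathcal G_\ell$, the Euclidean distance, charts $\kappa_x(y)=x+y$, and $g_x=g(x+\cdot)$.
- **Type R:** a complete connected Riemannian 4-manifold with its own distance and with charts $\kappa_x:B_{10\ell}\to X$, $\kappa_x(0)=x$, such that $\kappa_x^*g$ extends to a real $g_x\in\mathcal G_\ell$.

A background at scale $L$ is also one at every scale $\ell\le L$, and $|\varphi|_{x,\ell}\le|\varphi|_{x,L}$.

We use two elementary facts, stated for $\ell=1$.

First, local isometries between real metrics in $\mathcal G_1$ have derivative bounded in $C^\beta$ on balls. This follows from the transformation law of the Christoffel symbols. Hence $C^{\beta+1}$ norms in different charts are uniformly equivalent.

Second, a maximal $\frac14$-separated set gives a partition of unity with bounded overlap and bounded local norms. It also gives a partition of $X$ into *cells* of diameter at most 1. A ball of radius $\rho$ meets at most $Ke^{K\rho}$ cells, so Gaussians in the distance are uniformly summable over cells.

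For a smooth function $\varphi$, a distribution $f$ (a functional on $C_c^\infty$), and a bounded real function $w$, put
$$|f|^*_{x,\ell}=\ell^{-4}\sup\{|f(\psi)|:\psi\in C_c^\infty(\kappa_xB_\ell),\ |\psi|_{x,\ell}\le1\},$$
$$\|\varphi\|_{\ell,w}=\sup_xe^{-w(x)}|\varphi|_{x,\ell},\qquad \|f\|^*_{\ell,w}=\sup_xe^{-w(x)}|f|^*_{x,\ell}.$$
We omit $w$ when it is zero. A *field* is a smooth complex function with $\|\varphi\|_\ell<\infty$. Weights $w_1,\dots,w_p$ are *admissible at scale $\ell$* if the sum of every subset of them is $\ell^{-1}$-Lipschitz.

An *overlap* of radius $\rho\ge2\ell$ consists of a background $X$, a metric $g'\in\mathcal G_\ell$, and an embedding $\kappa:B_\rho\to X$ with $\kappa^*g=g'$ on $B_\rho$. For type E we require $\kappa$ to be a translation. An overlap can be recentred at $y$, with radius $\rho_y=\rho-|y|$, provided $\rho_y\ge2\ell$.

A *family $F$ of degree $p$ at scale $\ell$* assigns to each background a $p$-linear map $F^X$ from fields to distributions, subject to two requirements.

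- $F^X$ depends only on the space and its metric. It commutes with isometries between real backgrounds and with translations between backgrounds of type E.
- For type E, $g\mapsto F^g(\varphi_1,\dots,\varphi_p)(\psi)$ is holomorphic on finite-dimensional affine slices of $\mathcal G_\ell$.

Its norm $\|F\|_\ell$ is the least $\Gamma$ for which the following two estimates hold.

**(N1)** For all backgrounds and admissible weights,
$$\|F^X(\varphi_1,\dots,\varphi_p)\|^*_{\ell,\sum w_i}\le\Gamma\prod_i\|\varphi_i\|_{\ell,w_i}.$$

**(N2)** For all overlaps, and all fields with $\|\varphi_i\|_\ell,\|\varphi_i'\|_\ell\le1$ and $\varphi_i\circ\kappa=\varphi_i'$ on $B_\rho$,
$$|\kappa^*F^X(\varphi_1,\dots,\varphi_p)-F^{g'}(\varphi'_1,\dots,\varphi'_p)|^*_{0,\ell}\le\Gamma e^{-\rho/\ell}.$$

When $\rho/\ell$ is bounded, (N2) follows from (N1) up to a factor $K$.

**Lemma 3.** If $L\ge\ell$, then $\|F\|_L\le K\|F\|_\ell$. For $\rho\ge3L$, (N2) holds at scale $L$ with constant $Ke^{-L/\ell}\|F\|_\ell$.

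*Proof.* Split a test function at scale $L$ into $K(L/\ell)^4$ test functions at scale $\ell$. The field norms are monotone in the scale. Weights admissible at scale $L$ are admissible at scale $\ell$, and their sum has bounded oscillation on the support of the test function. This gives (N1).

For (N2), recentre the overlap at each piece. If $\rho\ge3L$, use $(\rho-L)/\ell\ge\rho/L-2+L/\ell$. If $\rho<3L$, use (N1). ∎

## 3. The two operations in the flow equation

Write $P_s=e^{s\Delta}$. When $\ell=1$ we drop $\ell$ from the notation.

**Lemma 4.** On backgrounds at scale 1, for $\frac12\le s\le1$,
$$|H_s(v,\cdot)|_y\le Ke^{-d(v,y)^2/K}. \tag{3}$$
In an overlap, if $\rho_y\ge2$ and $|v-y|\le\rho_y/2$, then
$$|H_s(\kappa v,\kappa\,\cdot)-H'_s(v,\cdot)|_y\le Ke^{-\rho_y^2/K}. \tag{4}$$
For type E, $H_s(v,y)$ is holomorphic in $g$.

*Proof.* For type E, $\Delta$ is the sum of $\partial_ig^{ij}\partial_j$ and a first-order operator with bounded coefficients. So $-\Delta$ comes from a holomorphic family of closed sectorial forms with domain $W^{1,2}(\mathbb R^4)$. Such a family generates semigroups on $L^2$ that are holomorphic in the parameter [Ka, Chs. VII and IX].

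For both types, $P_s$ is symmetric for the bilinear pairing $\int uu'\,dV$. As in Davies' method [Da], integration by parts gives, for bounded Lipschitz $w$,
$$\partial_s\|e^wP_sf\|_2^2\le K(1+\mathrm{Lip}(w)^2)\|e^wP_sf\|_2^2 .$$
Take for $w$ a multiple of a truncated distance function and optimize. For Borel sets $U,U'$ we obtain
$$\|1_UP_s1_{U'}\|_{L^2\to L^2}\le Ke^{-d(U,U')^2/K},\qquad s\le1. \tag{5}$$

We use the interior Schauder estimate for strongly parabolic systems [Fr], applied to real and imaginary parts, in the following form. If $g\in\mathcal G_1$ and $\partial_su=\Delta u$ on $B_2\times(0,1]$, then $u$ is smooth, and for $\frac14\le s\le1$,
$$\|u(s)\|_{C^{\beta+1}(B_1)}\le K\sup_{s/2\le s'\le s}\|u(s')\|_{L^2(B_2)}. \tag{6}$$
The constant is uniform because the coefficients of $\Delta$ are time-independent and bounded in $C^{\beta-1}$.

Apply (5) and (6) at $v$ to $P_sf$, with $f$ supported in $\kappa_yB_2$. By duality, $\|H_s(v,\cdot)\|_{L^2(\kappa_yB_2)}\le Ke^{-d(v,y)^2/K}$ for $\frac14\le s\le1$. By symmetry $H_s(v,\cdot)$ solves the heat equation, so a second use of (6) gives (3). The kernels are equicontinuous by (3), so holomorphy of $P_s$ implies pointwise holomorphy.

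For (4) we may assume $\rho_y\ge10$, since otherwise (3) suffices. Let $f$ be supported in $y+B_2$ and put $u=(P_s(f\circ\kappa^{-1}))\circ\kappa-P'_sf$. Then $u$ solves the heat equation on $B_\rho$ with zero initial value. Let $\chi$ be a cutoff equal to 1 on $y+B_{\rho_y-2}$ and supported in $y+B_{\rho_y-1}$. Then
$$\partial_s\|\chi u\|_2^2\le K\|\chi u\|_2^2+K\|u\|^2_{L^2(\operatorname{supp}\nabla\chi)}.$$
By (5), $\|\chi u\|_2\le Ke^{-\rho_y^2/K}\|f\|_2$. Two uses of (6), as before, give (4). ∎

Put $k_v=H_{t/2}(v,\cdot)$. For a distribution $f$ set $P_tf=\int k_v\,f(k_v)\,dV(v)$, where $f(k_v)$ is defined through a partition of unity. For families $F,G$ define
$$(\mathsf T_tF)(\varphi_1,\dots,\varphi_p)=e^{-m^2t}\int F(\varphi_1,\dots,\varphi_p,k_v,k_v)\,dV(v),$$
$$(F\circ_tG)(\varphi_1,\dots,\varphi_p)=e^{-m^2t}F\big(\varphi_1,\dots,\varphi_{p_1-1},P_tG(\varphi_{p_1},\dots,\varphi_p)\big).$$
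In the first line $F$ has degree $p+2$, and in the second it has degree $p_1$. By the semigroup property, these are the two contractions with $\dot C_t$ that occur in (1).

**Lemma 5.** For $t=\ell^2$ these operations give families at scale $\ell$, and
$$\|\mathsf T_tF\|_\ell\le K\ell^{-4}\|F\|_\ell,\qquad \|F\circ_tG\|_\ell\le K\|F\|_\ell\|G\|_\ell .$$
The constant does not depend on the degrees.

*Proof.* Rescale so that $\ell=1$, and normalize $\|F\|=\|G\|=1$.

*Estimate (N1).* By (3), $\|P_1f\|_w\le K\|f\|^*_w$ for 1-Lipschitz $w$. Replacing several admissible weights by their sum preserves admissibility. This proves (N1) for $F\circ_1G$.

For $\mathsf T_1F$, fix the fields and a test function $\psi$, and put $\Theta(u)=F(\varphi_1,\dots,\varphi_p,u,u)(\psi)$. Choose points $v_j$ in finitely many distinct cells, and complex numbers $z_j$ with $|z_j|=1$. Averaging over independent signs gives
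$$\sum_jz_j^2\,\Theta(k_{v_j})=\mathbb E\,\Theta(\zeta),\qquad\zeta=\sum_j\pm z_jk_{v_j}. \tag{7}$$
By (3), $\|\zeta\|\le K$. Choose the $z_j$ so that every summand on the left is nonnegative, and give the two copies of $\zeta$ weight zero. This bounds the sum over all cells of $\sup_{v\in\text{cell}}|\Theta(k_v)|$. Hence the integral converges absolutely and satisfies (N1).

*Close pairs.* Fix an overlap. We may assume $\rho\ge10$. Call a pair of fields $(u,u')$ *close* if both have norm at most $K$ and
$$|u\circ\kappa-u'|_y\le Ke^{-\rho_y}\qquad\text{whenever }\rho_y\ge2 .$$
Define close pairs of distributions in the same way, using $|\cdot|^*_y$.

Estimate (N2) remains true, up to a factor $K$, if one or two of the pairs of arguments are merely close. To see this, take a cutoff $\chi$ equal to 1 on $B_{\rho-4}$ and supported in $B_{\rho-3}$. Put $\tilde u=\chi(u\circ\kappa-u')$. The fields $u$ and $u'+\tilde u$ agree on the overlap of radius $\rho-4$, so (N2) applies to them. Moreover $\|\tilde u\|_w\le K$ for $w(y)=-\max(\rho_y,0)$. By (N1), each term containing $\tilde u$ is therefore $O(e^{-\rho})$ at the origin.

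*Estimate (N2) for $F\circ_1G$.* By recentring, the two outputs $f,f'$ of $G$ are close. It suffices to show that $P_1f$ and $P_1'f'$ are close.

We first claim that $|f(k_{\kappa v})-f'(k'_v)|\le Ke^{-\rho_v}$ for $v\in B_\rho$. We may assume $\rho_v\ge10$. Decompose the kernels by a partition of unity. For pieces centred at $y$ with $|y-v|\le\rho_v/4$, use (3), (4) and $e^{-\rho_y}\le e^{-\rho_v}e^{|y-v|}$. The remaining pieces sum to $O(e^{-\rho_v^2/K})$ by (3). This proves the claim.

Now estimate the difference of the integrals defining $P_1f$ and $P_1'f'$ near a point $y$. For $|v-y|\le\rho_y/2$, use the claim together with (3) and (4). All other $v$, in either space, are at distance at least $\rho_y/3$, and (3) applies. The total is $O(e^{-\rho_y})$.

*Estimate (N2) for $\mathsf T_1F$.* On the overlap the volume elements agree. There we use the same cells, points, phases and signs in (7) for both backgrounds. The pair $(\zeta,\zeta')$ is close, by (3), (4) and the splitting just used. For points $v_j$ outside the overlap, the pairs $(\zeta,0)$ and $(0,\zeta')$ are close by (3). So (7) bounds each of these three contributions by $Ke^{-\rho}$.

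*Covariance and holomorphy.* Covariance is clear from the definitions. A bounded, pointwise holomorphic map into a Hölder space is holomorphic in norm, by Cauchy's formula. Hence $k_v$ and $P_1G(\cdots)$ are holomorphic field-valued functions of $g$. Inserting them into the uniformly bounded holomorphic maps $F^g$ preserves holomorphy, and so do the bounded limits defining the integrals. ∎

## 4. Covariant localization

The families $\varphi\,dV$ and $\varphi_1\varphi_2\varphi_3\,dV$ have norm at most $K$ at every scale $L$. The families $\Delta\varphi\,dV$ and $R\varphi\,dV$ have norm at most $KL^{-2}$.

For the last one, recall that $R\sqrt{\det g}$ is the divergence of an expression linear in $\partial g$, plus an expression quadratic in $\partial g$. One integration by parts gives the bound. For all four families the left side of (N2) is zero.

**Proposition 6.** Let $F$ be a family of degree $p\in\{1,3\}$ with $\|F\|_\ell<\infty$, and put $\gamma=\theta+3-p$. There are constants with
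$$|a|,|c|\le K\|F\|_\ell,\qquad |b|,|\xi|\le K\ell^2\|F\|_\ell$$
such that the family
$$\mathrm{Loc}\,F=\begin{cases}(a+\xi R-b\Delta)\varphi_1\,dV,&p=1,\\ c\,\varphi_1\varphi_2\varphi_3\,dV,&p=3\end{cases}$$
satisfies
$$\|F-\mathrm{Loc}\,F\|_L\le K(\ell/L)^\gamma\|F\|_\ell\qquad\text{for all }L\ge\ell. \tag{8}$$

*Proof.* Normalize $\ell=1$ and $\|F\|_1=1$. For bounded $L$, (8) follows from the coefficient bounds and Lemma 3. So we take $L$ large.

By a *term of order $j$* we mean a product of two factors:

- a holomorphic function of $g(z)$ on $\{|g(z)-\delta|<\eta\}$;
- a monomial in the derivatives of $g,\varphi_0,\dots,\varphi_p$ at $z$, linear in each $\varphi_i$, with $j$ derivatives in total.

In Steps 1 and 2 we construct functionals $I_j$, independent of $L$. Each is the integral over $z$ of finitely many terms of order $j$. They satisfy
$$\Big|F^g(\varphi_1,\dots,\varphi_p)(\varphi_0)-\sum_{j<\gamma}I_j(g;\varphi)\Big|\le KL^{-\gamma}\,\mathrm{vol}(\operatorname{supp}\varphi_0+B_1) \tag{9}$$
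whenever $g\in\mathcal G_L$, $\varphi_i\in C_c^\infty(\mathbb R^4)$ and $\|\varphi_i\|_{C_L^{\beta+1}}\le1$.

**Step 1: expansion in the metric.** Fix $\chi\in C_c^\infty(B_1)$ with integral 1. For $u=(u_0,\dots,u_p)$ put $T(g;u)=F^g(u_1,\dots,u_p)(\chi u_0)$. Translation covariance gives
$$F^g(\varphi_1,\dots,\varphi_p)(\varphi_0)=\int T\big(g(z+\cdot);\varphi(z+\cdot)\big)\,dz .$$

Let $\sigma=\eta-\sup|g-\delta|$. Because the norm defining $\mathcal G_L$ is a sum, its derivative terms add up to less than $\sigma$. These factors of $\sigma$ will cancel the inverse powers of $\sigma$ in Cauchy's estimates.

Let $g_0=g(z)$, regarded as a constant metric. The function $h\mapsto T(g_0+h;u)$ is bounded and holomorphic for $\|h\|_{C_1^\beta}<\sigma$. Its multilinear Taylor coefficients $T_j(g_0;h_1,\dots,h_j;u)$, $j\le4$, therefore have norm at most $K\sigma^{-j}$.

If one argument vanishes on $B_\rho$, the bound gains a factor $e^{-\rho}$. Indeed, (N2) bounds the difference between $T$ and its value with that argument set to zero, and Cauchy's formula applies to this difference.

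Decompose each argument into dyadic annuli. It follows that $T_j$ extends, with norm at most $K\sigma^{-j}$, to smooth arguments of finite norm
$$\|u\|_\sharp=\sup_y(1+|y|)^{-5}\|u\|_{C_1^\alpha(y+B_1)} .$$
Here $\alpha=\beta$ for metric arguments and $\alpha=\beta+1$ for fields. An argument vanishing on $B_\rho$ still gives a factor $e^{-\rho/2}$. The extension is holomorphic in $g_0$.

Put $h_z=g(z+\cdot)-g(z)$, so that $\|h_z\|_\sharp\le K\sigma/L$. Let $\rho=L^{1/5}$. Multiply $h_z$ by a cutoff equal to 1 on $B_\rho$ and supported in $B_{2\rho}$. The result $\tilde h$ satisfies $\|\tilde h\|_{C_1^\beta}\le K\sigma\rho/L$. The Taylor remainder of $T(g_0+\tilde h;u)$ after order four is thus $O((\rho/L)^5)=O(L^{-4})$.

Replacing $\tilde h$ by $h_z$, in $T$ and in each $T_j$, costs $O(e^{-\rho/2})$. Hence, for $u=\varphi(z+\cdot)$,
$$T(g(z+\cdot);u)=\sum_{j\le4}T_j(g(z);h_z,\dots,h_z;u)+O(L^{-4}), \tag{10}$$
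uniformly in $\sigma$.

**Step 2: expansion in space.** Let $N=\lfloor\beta\rfloor$. In (10), expand each $u_i$ at the origin to order $N+1$, and expand $h_z$ to order $N$. In the norm $\|\cdot\|_\sharp$:

- the part of $u_i$ of degree $k$ is $O(L^{-k})$, and the remainder is $O(L^{-\beta-1})$;
- the part of $h_z$ of degree $k\ge1$ is $O(\sigma L^{-k})$, and the remainder $e_z$ is $O(\sigma L^{-\beta})$.

Expand multilinearly. The contributions without a remainder are terms of some order $j$, and they are $O(L^{-j})$. We keep those with $j<\gamma$.

Since $\gamma\le\min(\beta+1,4)$, every other contribution is $O(L^{-\gamma})$, with one possible exception. This is $S_z[e_z]$, where
$$S_z[h]=\varphi_0(z)\cdots\varphi_p(z)\,T_1(g(z);h;1,\dots,1).$$
It is $O(L^{-\beta})$, which suffices for $p=3$.

For $p=1$ we integrate by parts in $z$. Put
$$Y_z(x)=\frac{(x\cdot\partial)^Ng(z)}{(N+1)!}+\int_0^1e_z(\tau x)\,d\tau=\int_0^1g(z+\tau x)\,d\tau-\sum_{k<N}\frac{(x\cdot\partial)^kg(z)}{(k+1)!}.$$
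The second expression shows that $e_z(x)=x\cdot\partial_zY_z(x)$. Therefore
$$\int S_z[e_z]\,dz=-\sum_i\int(\partial_{z_i}S_z)[x^iY_z]\,dz .$$
To justify this, insert a compactly supported cutoff in $x$, which makes everything smooth in $z$. Then remove the cutoff by the tail bound of Step 1.

The bounds on $T_1$ and $T_2$ show that $\partial_zS_z$ has norm at most $K/(\sigma L)$. Now use the first expression for $Y_z$. Its polynomial part gives terms of order $N+1$ and size $O(L^{-N-1})$, which we keep if $N+1<\gamma$. Its integral part gives $O(L^{-\beta-1})$. This proves (9).

**Step 3: identification of the $I_j$.** Integrating by parts, write
$$I_j=\int\varphi_0\,Q_j(g;\varphi_1,\dots,\varphi_p)\,dV .$$
Here $Q_j$ is a differential expression with $j$ derivatives. Its coefficients are holomorphic in $g(z)$. By Cauchy's estimates they are bounded by $K$ at $g(z)=\delta$.

Let $g,g'$ be real metrics, equal to $\delta$ outside a compact set, with $\sup|g-\delta|<\eta$ and $\sup|g'-\delta|<\eta$. Suppose that $\kappa^*g=g'$ for an embedding $\kappa$ of some ball. Take $\varphi_i'$ compactly supported in that ball, and put $\varphi_i=\varphi_i'\circ\kappa^{-1}$.

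Dilate all these data by a factor $s\to\infty$. Then $g(\cdot/s)$ and $g'(\cdot/s)$ lie in $\mathcal G_L$ with $L$ proportional to $s$. By (N2), the two values of $F$ differ by an amount exponentially small in $s$. So (9) gives
$$\sum_{j<\gamma}s^{4-j}\big(I_j(g;\varphi)-I_j(g';\varphi')\big)=O(s^{4-\gamma}).$$
Each difference must vanish. Thus every $Q_j$ commutes with local isometries of real metrics.

Evaluate $Q_j$ at a point in normal coordinates, cutting off the metric outside a small ball. The result does not depend on the orthonormal frame.

- Reversing the frame multiplies $Q_j$ by $(-1)^j$, so $Q_j=0$ for odd $j$. As $j<\gamma$, this leaves $j\in\{0,2\}$ for $p=1$, and $j=0$ for $p=3$.
- $Q_0$ is a constant times $\varphi_1\cdots\varphi_p$.
- $Q_2$ is a linear function of the Hessian of $\varphi_1$, plus $\varphi_1$ times a linear function of the curvature tensor. Averaging over frames gives $Q_2=\xi R\varphi_1-b\Delta\varphi_1$.

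All these constants are bounded by $K$. The identities are polynomial in the derivatives of $g$ and holomorphic in $g(z)$, so they extend to complex metrics. Hence $\sum_{j<\gamma}I_j=(\mathrm{Loc}\,F)^g(\varphi_1,\dots,\varphi_p)(\varphi_0)$.

**Step 4: arbitrary backgrounds.** Let $X$ be a background at scale $L$. Let $\psi\in C_c^\infty(\kappa_xB_L)$ with $|\psi|_{x,L}\le1$. Take admissible weights, normalized by $w_i(x)=0$, and fields with $\|\varphi_i\|_{L,w_i}\le1$.

Let $\omega$ be a cutoff equal to 1 on $\kappa_xB_{3L}$ and supported in $\kappa_xB_{4L}$. Split $\varphi_i=\omega\varphi_i+(1-\omega)\varphi_i$. In a term containing $(1-\omega)\varphi_i$, add the function
$$\tfrac12\min\{L,\ d(\cdot,\kappa_xB_L)\}$$
to that one weight $w_i$. The new weights are admissible at scale 1. By (N1), the term is $O(L^4e^{-L/2})$ when tested against $\psi$.

In the remaining term, (N2) replaces $X$ by $(\mathbb R^4,g_x)$ with error $O(L^4e^{-L})$. Neither replacement changes the value of $\mathrm{Loc}\,F$. Now (9) gives the (N1) part of (8).

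The (N2) part follows from Lemma 3 when $\rho\ge3L$, and from the (N1) part otherwise. ∎

### The coefficients

By symmetry, $F$ maps plane waves on flat $\mathbb R^4$ to multiples of themselves. It maps constants on the round sphere $S_\rho$ of radius $\rho$ to multiples of $dV$. Apply (8) with $L\to\infty$, with $L=|k|^{-1}$, and with $L$ a small multiple of $\rho$. We find
$$\begin{aligned}
&F^\delta(1)=a\,dx,\qquad F^\delta(1,1,1)=c\,dx,\\
&F^\delta(e^{ik\cdot x})=\big(a+b|k|^2+o(|k|^2)\big)e^{ik\cdot x}dx\qquad(k\to0),\\
&F^{S_\rho}(1)=\big(a+12\xi\rho^{-2}+o(\rho^{-2})\big)dV\qquad(\rho\to\infty).
\end{aligned}\tag{11}$$
So Loc is linear, does not depend on $\ell$ or $\beta$, and is determined by flat space and large spheres.

The multipliers in (11) multiply under composition. For $F,G$ of degree 1, the coefficients $(a,b,\xi)$ of $F\circ_tG$ are therefore
$$e^{-m^2t}\big(a_Fa_G,\ \ a_Fb_G+b_Fa_G-ta_Fa_G,\ \ a_F\xi_G+\xi_Fa_G\big). \tag{12}$$
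If $F$ has degree 3 and $G$ has degree 1, then
$$c(F\circ_tG)=c(G\circ_tF)=e^{-m^2t}c_Fa_G. \tag{13}$$
Every term in (12) and (13) contains a coefficient $a$. This will save one logarithm in the induction.

## 5. The flow for $t\le1$

Write $\delta V/\delta\varphi=\sum\lambda^rF_{r,p}(t)(\varphi,\dots,\varphi)$, with $F_{r,p}$ symmetric of odd degree $p$. Then
$$\mathcal L_{r,p+1}(\psi,\varphi_1,\dots,\varphi_p)=p!\,F_{r,p}(\varphi_1,\dots,\varphi_p)(\psi),\qquad \nu=r-\tfrac{p-1}2 .$$
Equation (1) becomes
$$\dot F_{r,p}=\binom{p+2}2\mathsf T_tF_{r,p+2}-\sum_{\substack{r_1+r_2=r\\p_1+p_2=p+1}}p_1\,\mathrm{Sym}(F_{r_1,p_1}\circ_tF_{r_2,p_2}). \tag{14}$$
Here Sym averages over permutations, $r_1,r_2\ge1$, and $F_{r,p}=0$ for $p>2r+1$. We proceed upwards in $r$ and, for fixed $r$, downwards in $p$. The right side of (14) is then known at each step.

Set $\mathrm{Loc}=0$ in degrees $p\ge5$. Put $F_{1,3}=\frac16\varphi_1\varphi_2\varphi_3\,dV$. For all other $(r,p)$ and $\varepsilon\le t\le1$, define a family at scale $\sqrt t$ by
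$$F_{r,p}(t)=\int_\varepsilon^t(1-\mathrm{Loc})\dot F_{r,p}(s)\,ds-\int_t^1\mathrm{Loc}\,\dot F_{r,p}(s)\,ds, \tag{15}$$
where $\dot F_{r,p}$ denotes the right side of (14). The integrals are taken after evaluation on a fixed background, fields and test function.

Then (14) holds, and $F_{r,p}(\varepsilon)=-\int_\varepsilon^1\mathrm{Loc}\,\dot F_{r,p}\,ds$ comes from a bare interaction of the form (2). This defines the counterterms. By (11) and induction, they are real and depend only on $r,\varepsilon,m$.

### Two integration estimates

For a family $G$ of degree $p$ at scale $\sqrt s$, put
$$[G]_s=s^{(5-p)/2}\|G\|_{\sqrt s},\qquad [G]^{\rm loc}_s=\begin{cases}s^2|a|+s|b|+s|\xi|,&p=1,\\ s|c|,&p=3,\\0,&p\ge5.\end{cases}$$
Let $\theta_p=\theta$ for $p\le3$ and $\theta_p=p-3$ for $p\ge5$. Then $\theta_p\ge\theta$ and $\theta_p\ge p/K$.

Proposition 6 and Lemma 3 give $[G]_s^{\rm loc}\le K[G]_s$ and
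$$\begin{aligned}
t^{(3-p)/2}\|(1-\mathrm{Loc})G\|_{\sqrt t}&\le Ks^{-1}(s/t)^{\theta_p/2}[G]_s&&(s\le t),\\
t^{(3-p)/2}\|\mathrm{Loc}\,G\|_{\sqrt t}&\le Ks^{-1}[G]^{\rm loc}_s&&(s\ge t).
\end{aligned}\tag{16}$$

### The factorial bound

Define
$$q_r(t)=\frac{4r}\theta+\log\frac1t,\qquad \Phi_{r,p}(t)=\frac{A_0^r\,(Dq_r(t))^\nu}{D\,r^2p^2}.$$

**Proposition 7.** There are $D$ and $A_0$, depending only on $\beta$, such that for $\varepsilon\le t\le1$,
$$t^{(3-p)/2}\|F_{r,p}(t)\|_{\sqrt t}\le\Phi_{r,p}(t),\qquad t\,|a(F_{r,1}(t))|\le\frac{\Phi_{r,1}(t)}{q_r(t)} .$$

*Proof.* Loop numbers add in the quadratic term of (14). Also $\sum_{i+j=k}i^{-2}j^{-2}\le14k^{-2}$, the sum being over positive integers. Hence
$$\Phi_{r,p+2}\le\frac{\Phi_{r,p}}{Dq_r},\qquad\sum\Phi_{r_1,p_1}\Phi_{r_2,p_2}\le\frac{200}D\Phi_{r,p}. \tag{17}$$
A factor with $p_i=1$ has loop number $r_i\ge1$. So for $i=1,2$ the same argument gives
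$$\sum_{p_i=1}\frac{\Phi_{r_1,p_1}\Phi_{r_2,p_2}}{q_{r_i}}\le\frac{200}D\,\frac{\Phi_{r,p}}{q_r}. \tag{18}$$
Finally, since $\nu\le r$, for $s\le t$ we have
$$\frac{\Phi_{r,p}(s)}{\Phi_{r,p}(t)}\le\Big(1+\frac{\theta\log(t/s)}{4r}\Big)^r\le(t/s)^{\theta/4}. \tag{19}$$

Let $(r,p)\ne(1,3)$, and assume the proposition for all earlier pairs. Lemma 5, (17) and $p\le2q_r$ give
$$[\dot F_{r,p}(s)]_s\le K\Big(p^2\Phi_{r,p+2}+p\sum\Phi_{r_1,p_1}\Phi_{r_2,p_2}\Big)\le\frac{Kp}D\Phi_{r,p}(s).$$
By (16) and (19), the first integral in (15) contributes at most
$$\frac{Kp}{D\theta_p}\Phi_{r,p}(t)\le\frac KD\Phi_{r,p}(t)$$
to the first quantity in the proposition.

The second integral occurs only for $p\le3$, and then $\nu\ge1$. The local part of the linear term in (14) is controlled by the first inequality in (17). For the quadratic terms, use (12), (13), the inductive bound on $a$, and (18). The result is
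$$[\dot F_{r,p}(s)]_s^{\rm loc}\le\frac KD\,\frac{\Phi_{r,p}(s)}{q_r(s)}. \tag{20}$$
The right side is nonincreasing in $s$, and $\int_t^1ds/s\le q_r(t)$. So the second integral also contributes at most $(K/D)\Phi_{r,p}(t)$.

Lastly, (11) and (15) give $a(F_{r,1}(t))=-\int_t^1a(\dot F_{r,1}(s))\,ds$. By (20),
$$|a(F_{r,1}(t))|\le\frac KD\,\frac{\Phi_{r,1}(t)}{q_r(t)}\int_t^1\frac{ds}{s^2}\le\frac KD\,\frac{\Phi_{r,1}(t)}{t\,q_r(t)}.$$

The constants $K$ do not depend on $r,p,D,A_0$. Choose $D$ large enough to close the induction. Then choose $A_0$ large enough for the initial case $(1,3)$. ∎

Integrating (20) over $[\varepsilon,1]$ proves Theorem 1(c).

### Convergence

Let $\Pi$ denote quantities of the form $K_r(1+\log\varepsilon^{-1})^{K_r}$. We claim that for $\varepsilon'\le\varepsilon\le t\le1$,
$$t^{(3-p)/2}\|F^{\varepsilon'}_{r,p}(t)-F^\varepsilon_{r,p}(t)\|_{\sqrt t}\le(\varepsilon/t)^{\theta/2}\,\Pi . \tag{21}$$

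We use the same order of induction. For $s\ge\varepsilon$, Lemma 5, Proposition 7 and the inductive hypothesis give
$$[\dot F^{\varepsilon'}_{r,p}(s)-\dot F^\varepsilon_{r,p}(s)]_s\le(\varepsilon/s)^{\theta/2}\,\Pi .$$
Subtract the two versions of (15) and apply (16). The left side of (21) is at most
$$K_r\int_0^\varepsilon\Big(\frac st\Big)^{\theta/2}\Phi_{r,p}(s)\frac{ds}s+\Pi\int_\varepsilon^t\Big(\frac st\Big)^{\theta/2}\Big(\frac\varepsilon s\Big)^{\theta/2}\frac{ds}s+\Pi\int_t^1\Big(\frac\varepsilon s\Big)^{\theta/2}\frac{ds}s .$$
Each term is at most $(\varepsilon/t)^{\theta/2}\Pi$. This proves (21).

## 6. Completion of the proof of Theorem 1

Constants may now also depend on $\Lambda$ and $m$. Let $M\in\mathcal M(\beta,\Lambda)$. Cutting off $\kappa_x^*g-\delta$ between radii $10\ell_0$ and $20\ell_0$ gives a function whose $C^\beta_{\ell_0}$ norm is $O(\ell_0)$. So $M$ is a background at some scale $\ell_0=\ell_0(\beta,\Lambda)\le1$. Section 5 applies to $M$ for $t\le t_0=\ell_0^2$.

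### Large $t$

For $t\ge t_0$ we continue the solution on $M$ by integrating (14).

Let $0<\mu_0\le1$. By (3), Hölder's inequality and $\int H_s\,dV\le1$,
$$\int H_s(x,y)\,e^{\mu_0d(x,y)/\ell_0}\,dV(y)\le K^{\mu_0}\qquad(t_0/2\le s\le t_0).$$
Iterate this bound and fix $\mu_0$ small. Then, for all $s\ge t_0/2$, $P_s$ has norm at most $e^{m^2s/2}$ on $e^wL^\infty$ whenever $w$ is $\mu_0/\ell_0$-Lipschitz.

Let $\|F\|'$ be the best constant in (N1) on $M$ at scale $\ell_0$, for weights whose subset sums are $\mu_0/\ell_0$-Lipschitz. The proof of (N1) in Lemma 5 needs only two estimates:
$$\|P_tf\|_{\ell_0,w}\le Ke^{m^2t/2}\|f\|^*_{\ell_0,w},\qquad\Big\|\sum_j\pm z_jH_{t/2}(v_j,\cdot)\Big\|_{\ell_0}\le K .$$
For $t_0\le t\le2t_0$ both follow directly from (3). For larger $t$, split off a factor $P_{t_0/2}$ at each end and apply (3) to those factors. The middle factor is controlled by the weighted bound in the first estimate, and by $L^\infty$ contractivity in the second. Hence
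$$\|\dot F_{r,p}\|'\le K_1e^{-m^2t/2}\Big(p^2\|F_{r,p+2}\|'+p\sum\|F_{r_1,p_1}\|'\|F_{r_2,p_2}\|'\Big). \tag{22}$$

By Proposition 7, $\|F_{r,p}(t_0)\|'\le\Psi_{r,p}:=A_1^rr^\nu/(r^2p^2)$ for some $A_1$. Since $p\le3r$,
$$p^2\Psi_{r,p+2}+p\sum\Psi_{r_1,p_1}\Psi_{r_2,p_2}\le609\,r\,\Psi_{r,p}.$$
Put $\tau(t)=K_1\int_{t_0}^te^{-m^2s/2}ds$, which is bounded. Induction in (22) gives
$$\|F_{r,p}(t)\|'\le\Psi_{r,p}\,e^{609r\tau(t)}, \tag{23}$$
and shows that the limit $t\to\infty$ exists.

Apply the same linear and bilinear estimates to the difference of two solutions, starting from (21) at $t_0$. Since $e^{-m^2t/2}$ is integrable, induction gives
$$\|F^{\varepsilon'}_{r,p}(t)-F^\varepsilon_{r,p}(t)\|'\le\varepsilon^{\theta/2}\,\Pi\qquad(t_0\le t\le\infty). \tag{24}$$

### Tree decay

We choose the weights by the moat construction from combinatorial optimization [GW].

Let $U_\rho$ be the union of the open balls of radius $\rho$ about $x_1,\dots,x_n$. Label each component of $U_\rho$ by the smallest index $i$ such that it contains $x_i$. For $i\ge2$, let $W_i(y)$ be the Lebesgue measure of the set of $\rho>0$ for which $y$ lies in a component labelled $i$.

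Each $W_i$ is bounded, and $W_i(x_1)=0$. By Kruskal's description of the minimal spanning tree,
$$\sum_{i\ge2}W_i(x_i)=\int_0^\infty\big(\#\{\text{components of }U_\rho\}-1\big)\,d\rho=\tfrac12d_T .$$

Every subset sum of the $W_i$ is 1-Lipschitz. To see this, join $y$ to $y'$ by a minimizing geodesic. Along it, the distance to $\{x_1,\dots,x_n\}$ ranges over an interval of length at most $d(y,y')$. For $\rho$ below this interval, neither point lies in $U_\rho$. For $\rho$ above it, both lie in the same component.

Now use the weights $w_i=\mu_0W_i/\ell$ for $\varphi_2,\dots,\varphi_n$, and use $\varphi_1$ as the test function. We have
$$\|\varphi_i\|_{\ell,w_i}\le Ke^{-\mu_0W_i(x_i)/\ell}.$$
Since $n\le4r$, the factor $K^n$ can be absorbed in $A^r$. With $\mu=\mu_0/2$, Proposition 7 and (23) give (a), while (21) and (24) give (b). ∎

## 7. Proof of Theorem 2

**(i)** Take the flat metric together with the metrics
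$$g_k=dx_1^2+e^{2u}dx_2^2+e^{-2u}dx_3^2+dx_4^2,\qquad u=k^{-1}\sin kx_1,\quad k\in\mathbb N .$$
They are uniformly elliptic and bounded in $C^1$. They have $dV=dx$ and $R_k=-2u'^2=-2\cos^2kx_1$.

Fourier transformation in $x_2,x_3,x_4$ and the Feynman–Kac formula give
$$(4\pi s)^2H_s(x,x)=\mathbb E\big[(\langle e^{2v}\rangle\langle e^{-2v}\rangle)^{-1/2}\big],\qquad v=u(x_1+W)-u(x_1).$$
Here $W$ is the Brownian bridge on $[0,s]$ for the generator $\partial_1^2$, and $\langle\cdot\rangle$ is the time average. The expression inside the expectation equals
$$1-2\big(\langle v^2\rangle-\langle v\rangle^2\big)+O(\sup|v|^3).$$
We have $|v|\le\min(2/k,|W|)$ and $|v-u'(x_1)W|\le kW^2/2$. Also $\mathbb E(\langle W^2\rangle-\langle W\rangle^2)=s/6$. Hence, uniformly in $k$ and $x$,
$$(4\pi s)^2H_s(x,x)=\begin{cases}1+sR_k(x)/6+O(ks^{3/2}),&s\le k^{-2},\\1+O(k^{-2}),&s\ge k^{-2}.\end{cases}$$

Choose $\psi$ with $\int\psi=1$, and $\varphi$ equal to 1 near $\operatorname{supp}\psi$. Then
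$$\mathcal L_{1,2}^{\varepsilon,\infty}(\psi,\varphi)=\int\Big(\tfrac12C^{\varepsilon,\infty}(x,x)+a_1^\varepsilon+\xi_1^\varepsilon R\Big)\psi\,dx .$$
For $\varepsilon<k^{-2}$, its value for $g_k$ minus its flat value is
$$\Big(\int R_k\psi\,dx\Big)\Big(\xi_1^\varepsilon+\frac{\log\varepsilon^{-1}-2\log k}{192\pi^2}\Big)+O(1), \tag{25}$$
uniformly in $k$ and $\varepsilon$. The first factor tends to $-1$ as $k\to\infty$.

Suppose the supremum in Theorem 2(i) were finite. Fixing one large $k$ shows that $\xi_1^\varepsilon+\log\varepsilon^{-1}/(192\pi^2)$ stays bounded as $\varepsilon\to0$. Then (25) grows like $\log k$, a contradiction.

**(ii)** No counterterm enters the six-point tree function, which is
$$\mathcal L_{2,6}^{\varepsilon,t}(\varphi,\dots,\varphi)=-10\,\langle\varphi^3,C^{\varepsilon,t}\varphi^3\rangle .$$
For real nonzero $\varphi\in C_c^\infty$, it differs from its limit as $\varepsilon\to0$ by $10\,\varepsilon\,\|\varphi^3\|_2^2\,(1+o(1))$. ∎
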